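\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\ints{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Nearly extremal Ramsey graphs defined by quadratic equations over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In~\cite{ST}, Suk and Tomon constructed triangle-free semi-algebraic
graphs of bounded complexity with $n$ vertices and independence number
$O(n^{3/4})$. Among all $K_s$-free graphs, the smallest possible
independence number is $n^{1/(s-1)+o(1)}$.

In this paper we show that semi-algebraic graphs come arbitrarily close
to this exponent, for every $s\ge3$. Given $\eps>0$, we construct
graphs on $n$ integer points in a real space of bounded dimension, such
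that (i) adjacency is decided by a bounded number of quadratic
equations, (ii) there is no clique of size $s$, and (iii) there is no
independent set of size larger than $n^{1/(s-1)+\eps}$. Thus the
exponent of the off-diagonal Ramsey numbers of semi-algebraic graphs,
and even of real algebraic graphs, tends to the Erd\H{o}s--Szekeres
exponent $s-1$ as the complexity grows.

The proof transfers graphs from prime fields to the reals, using integer
points and lines of low height as in the incidence construction of
Solomon and Zhang~\cite{SZ}. The complexity depends on $s$ and $\eps$,
and we leave open whether the dependence on $\eps$ is needed.
\end{abstract}

\section{Introduction}

Let $G$ be a graph. We write $\alpha(G)$ for its independence number,
$G[U]$ for the subgraph induced by a set $U$, and $[n]$ for
$\{1,\ldots,n\}$. Let $R(s,k)$ be the least $n$ such that every graph on
$n$ vertices has a clique of size $s$ or an independent set of size $k$.
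Erd\H{o}s and Szekeres~\cite{ES} proved in 1935 that
\begin{equation}\label{eq:es}
R(s,k)\le\binom{k+s-2}{s-1}\le k^{s-1}.
\end{equation}
For fixed $s$, the exponent $s-1$ is best possible. This is due to
Erd\H{o}s~\cite{Er} for $s=3$, to Mattheus and Verstraete~\cite{MV} for
$s=4$, and to Brada\v{c} in general.

\begin{theorem}[Brada\v{c}~\cite{Br}]\label{th:br}
For every fixed $s\ge3$, $R(s,k)=\Omega\left(k^{s-1}/(\log
k)^{2s-4}\right)$.
\end{theorem}

The graphs that arise in geometry are usually defined by a few real
polynomials. A graph is \emph{semi-algebraic of complexity $t$} if its
vertices are points of $\reals^t$, and there are $t$ polynomials
$f_1,\ldots,f_t$ in $2t$ variables, of degree at most $t$, such that the
signs ($+$, $-$ or $0$) of $f_1(u,v),\ldots,f_t(u,v)$ determine whether
two distinct vertices $u,v$ are adjacent. It is \emph{algebraic of
complexity $t$} if it suffices to know which of these values are zero.
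Let $R_t(s,k)$ be the analogue of $R(s,k)$ for semi-algebraic graphs of
complexity $t$. The best exponent that we know of in the literature, for
$s=3$ or for larger $s$, comes from the following result.

\begin{theorem}[Suk and Tomon~\cite{ST}]\label{th:st}
There are triangle-free semi-algebraic graphs of bounded complexity with
$n$ vertices and independence number $O(n^{3/4})$. Hence
$R_t(3,k)=\Omega(k^{4/3})$ for some constant $t$.
\end{theorem}

\noindent{\bf Remark.} When the defining polynomials are linear,
Tomon~\cite{To1} proved the much smaller upper bound
$O_{s,t}(k)\cdot(\log k)^{O_t(1)}$. For general polynomials, the
exponent was left between $4/3$ and $s-1$. The problem is whether being
semi-algebraic forces an exponent below $s-1$ that is valid for every
fixed complexity. See~\cite{To1} for a discussion of these off-diagonal
numbers.

\medskip

We show that it does not, even for algebraic graphs of degree two.

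\begin{theorem}\label{th:main}
For each $s\ge3$ and each $\eps>0$ there is a constant $t$ with the
following property. For every sufficiently large $n$, there is a
$K_s$-free algebraic graph $G$ of complexity $t$, on $n$ points of
$\ints^t$, with
$$\alpha(G)\le n^{\frac1{s-1}+\eps}.$$
The polynomials that define $G$ are quadratic and have integer
coefficients.
\end{theorem}

Together with~(\ref{eq:es}), this determines the limiting exponent.

\begin{corollary}\label{co:main}
For each $s\ge3$ and each $\eps>0$ there is a constant $t$ such that,
for all sufficiently large $k$,
$$k^{s-1-\eps}\le R_t(s,k)\le k^{s-1}.$$
\end{corollary}

\noindent{\bf Remarks. (1)} For $s=3$, the exponent $3/4$ of
Theorem~\ref{th:st} drops to $1/2+\eps$. In particular, triangle-free
algebraic graphs of bounded complexity can have chromatic number
$n^{1/2-\eps}$, while every triangle-free graph has chromatic number
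$O(n^{1/2})$.

\smallskip

\noindent{\bf (2)} The definition of $G$ involves only integers and uses
no inequalities. Theorem~\ref{th:main} therefore holds over every field
of characteristic zero.

\paragraph{Proof Techniques.}
Solomon and Zhang~\cite{SZ} obtained many point-line incidences on the
hypersurface $x_1=x_2^2+x_3^2-x_4^2$, in analogy with an example over
finite fields. Their points are the integer points in a box with unequal
sides. Their lines have integer directions of low height, so that each
line contains many of the points. We apply this idea to the family of
hypersurfaces
\begin{equation}\label{eq:quadric}
S_g=\{(x_0,x,y)\in\reals\times\reals\times\reals^4\mid
x_0=|y|^2-gx^2\},\qquad g\in\ints,
\end{equation}
and use the lines as certificates. If $g<0$, then $S_g$ contains no
line. If $g$ is small and nonnegative, then $S_g$ is covered by lines of
low height, and every moderately dense set of integer points in a
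suitable box has two points on one of them. So the inequality $g\ge0$
can be certified by a collinearity, which is an equation. In a similar
way, two integer points on or near a line of small slope $\sigma/p$
certify whether a prime $p$ divides $\sigma$.

We start with the graph of Theorem~\ref{th:br}, attach a bounded number
of random integer points to each vertex, and keep an edge when the
points at its two ends certify it. The main step is to show that this
barely increases the independence number. Here we use dependent random
choice (see~\cite{FS}), the algorithm of Kleitman and Winston~\cite{KW},
and the idea of Alon and R\"odl~\cite{AR} of overlaying independent
random copies. To keep the heights low we split numbers into digits; the
form of this device used in Step~1 below is familiar from lattice
cryptography~\cite{BGV}. Expressing an inequality by four squares is
standard in the study of Diophantine sets.

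\paragraph{Transfer from prime fields.}
Call a graph on $[n]$ an \emph{ordered algebraic graph of complexity $t$
over $\F_p$} if there are vectors $z_1,\ldots,z_n\in\F_p^t$ and
polynomials $f_1,\ldots,f_t$ over $\F_p$, of degree at most $t$, such
that for $u<v$ the set $\{i\mid f_i(z_u,z_v)=0\}$ determines whether
$uv$ is an edge. Our method applies to any such graph.

\begin{theorem}\label{th:transfer}
For each $t$ and each $\eps>0$ there is a constant $t'$ such that the
following holds for all sufficiently large $n$. Let $p$ be a prime with
$n^{1/t}\le p\le n^t$, and let $G$ be an ordered algebraic graph on
$[n]$, of complexity $t$ over $\F_p$. Then $G$ has a spanning subgraph
$G'$ such that
\begin{enumerate}
\item[(i)] $G'$ is isomorphic to an algebraic graph of complexity $t'$
on points of $\ints^{t'}$, defined by quadratic polynomials with integer
coefficients, and
\item[(ii)] $\alpha(G'[U])\le n^{\eps}\alpha(G[U])$ for every
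$U\subseteq[n]$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} One cannot take $G'=G$ in general. By Alon et
al.~\cite{APPRS}, a semi-algebraic graph of bounded complexity has two
disjoint vertex sets of linear size with all or none of the edges
between them. The orthogonality graph of a finite projective plane has
no such sets, by~(\ref{eq:mix}) below.

\paragraph{Background.}
Many extremal bounds improve sharply for semi-algebraic graphs. Their
diagonal Ramsey numbers are polynomial rather than
exponential~\cite{APPRS}. There are related results for hypergraphs, by
Conlon et al.~\cite{CFPSS}, and for the Zarankiewicz problem, by Fox et
al.~\cite{FPSSZ}. Sudakov and Tomon~\cite{SuT} studied Ramsey properties
of algebraic graphs over arbitrary fields. In the other direction,
Tomon~\cite{To2} found triangle-free intersection graphs of lines in
$\reals^3$ with polynomial chromatic number, and gave further geometric
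constructions in~\cite{To3}.

The graphs of Theorems~\ref{th:br} and~\ref{th:st} are both built on
incident point-hyperplane pairs, as are the earlier graphs of Kostochka,
Pudl\'ak and R\"odl~\cite{KPR}. Suk and Tomon pass to the reals by
replacing a finite plane with a configuration in $\reals^2$. Their
exponent $4/3$ is that of the Szemer\'edi--Trotter theorem~\cite{SzT},
so no choice of planar configuration improves their count. We keep the
finite geometry instead, and reproduce its arithmetic in a real space of
higher dimension.

\section{Proof of Theorem~\ref{th:main}}\label{se:main}

We deduce the theorem from Theorem~\ref{th:transfer}, which is proved in
the next section. The graph over $\F_p$ and its analysis come
from~\cite{Br}, where the step that gives the optimal exponent is
credited to an OpenAI model. Since we need the form of the graph, and
not just the statement of Theorem~\ref{th:br}, we include a proof, with
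a weaker logarithmic factor.

Put $d=s-1$ and let $p$ be a large prime. Let $\Pi$ be the set of
one-dimensional subspaces of $\F_p^s$. We call them points, and
represent each by a fixed nonzero vector. Every point is orthogonal to
$\Delta=(p^d-1)/(p-1)$ points, and any two distinct points are both
orthogonal to $\Delta-p^{d-1}$ points. Squaring the orthogonality matrix
thus shows that its nontrivial eigenvalues are $\pm p^{(d-1)/2}$. Hence,
for $A,Z\subseteq\Pi$, the number $e(A,Z)$ of orthogonal pairs in
$A\times Z$ satisfies the mixing inequality
\begin{equation}\label{eq:mix}
\bigl|e(A,Z)-\theta|A||Z|\bigr|\le p^{(d-1)/2}\sqrt{|A||Z|},
\qquad \theta=\frac{\Delta}{|\Pi|}\in\Bigl[\frac1{2p},\frac1p\Bigr].
\end{equation}

A \emph{flag} is a pair $(a,b)\in\Pi^2$ with $a\cdot b=0$. There are at
least $p^{2d-1}$ flags. The graph of a sequence of flags
$(a_1,b_1),\ldots,(a_m,b_m)$ has vertex set $[m]$, and $i<j$ are
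adjacent when
$$a_i\cdot b_j=0\quad\text{and}\quad a_j\cdot b_i\ne0.$$
This is an ordered algebraic graph of complexity $2s$ over $\F_p$. To
see that it is $K_s$-free, suppose that $1,\ldots,s$ form a clique,
after renumbering in increasing order. For $j\ge2$, the vector $b_{j-1}$
is orthogonal to $a_1,\ldots,a_{j-1}$ but not to $a_j$. So
$a_1,\ldots,a_s$ form a basis of $\F_p^s$. The nonzero vector $b_s$ is
orthogonal to all of them, which is impossible.

Call a sequence of flags \emph{free} if its graph has no edges.

\begin{lemma}\label{le:free}
Let $k=\lceil p\ln^3p\rceil$. If $p$ is large in terms of $s$, then
there are at most $(208sp^d)^k$ free sequences of length $k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:free}]
Fix a free sequence $(a_i,b_i)_{i\le m}$, possibly empty, and define
$$W(b)=\operatorname{span}\{b_i\mid a_i\cdot b=0\},\quad
Z_r=\{b\in\Pi\mid\dim W(b)=r\},\quad U_r=Z_0\cup\cdots\cup Z_r.$$
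A flag $(a,b)$ can be appended, keeping the sequence free, exactly when
$a$ is orthogonal to $W(b)$. In that case $b\in Z_r$ for some $r\le d$,
and each $b\in Z_r$ allows at most $2p^{d-r}$ choices of $a$.

Fix $r\le d$ with $Z_r\neq\emptyset$, and let $Z=Z_\ell$ be a largest
set among $Z_0,\ldots,Z_r$. Call an extension $(a,b)$ with $b\in Z_r$
\emph{marked} if
\begin{enumerate}
\item[(a)] $a$ is orthogonal to at most $\theta|Z|/2$ points of $Z$, or
\item[(b)] $b\in W(b')$ for at least $\theta|Z|/4$ points $b'\in Z$.
\end{enumerate}
Let $A$ be the set of points satisfying (a). By~(\ref{eq:mix}),
$|A||Z|\le4p^{d-1}/\theta^2\le16p^{d+1}$. Since $|Z_r|\le|Z|$, another
use of~(\ref{eq:mix}) gives $e(A,Z_r)\le20p^d$. Next, for $b'\in Z$ the
space $W(b')$ contains at most $2p^{\ell-1}$ points. So at most
$8p^{\ell-1}/\theta\le16p^r$ points satisfy (b), and those in $Z_r$ give
at most $32p^d$ extensions. Summing over $r$, there are at most $52sp^d$
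marked extensions.

If an extension $(a,b)$ is unmarked, then at least $\theta|Z|/4$ points
$b'\in Z$ satisfy $a\cdot b'=0$ and $b\notin W(b')$. These points leave
$U_\ell$ when $(a,b)$ is appended. As $|Z|\ge|U_\ell|/s$, the size of
the nonempty set $U_\ell$ is multiplied by at most $1-1/(8sp)$. None of
the sets $U_0,\ldots,U_d$ ever grows. Hence a free sequence has at most
$w=s(1+8sp\ln|\Pi|)=O(p\ln p)$ unmarked terms.

Choosing the unmarked positions first, we get at most
$2^k|\Pi|^{2w}(52sp^d)^k$ free sequences of length $k$. Finally,
$|\Pi|^{2w}=\exp(O(p\ln^2p))\le2^k$.
\end{proof}

Now choose a prime $p$ with $n^{1/d}\le p\le2n^{1/d}$, and let $G_0$ be
the graph of a sequence of $n$ independent uniformly random flags. By
Lemma~\ref{le:free}, the expected number of independent sets of size $k$
in $G_0$ is at most
\begin{equation}\label{eq:expect}
\binom nk\left(208sp^{1-d}\right)^k\le
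\left(\frac{208\,e\,s\,p}{k}\right)^k<1.
\end{equation}
So for some choice of the flags, $\alpha(G_0)<k=O(n^{1/d}\ln^3n)$. Apply
Theorem~\ref{th:transfer} to $G_0$, with $\eps/2$ in place of $\eps$.
The resulting graph is a subgraph of $G_0$, so it is $K_s$-free, and its
independence number is at most $n^{1/d+\eps}$ for large $n$. \qed

\section{Proof of Theorem~\ref{th:transfer}}\label{se:transfer}

We need two lemmas. The first finds two points on, or close to, a line
in a prescribed direction. For positive integers $r,B,H$, let
$$T(r,B,H)=[B]\times[BH]^r,$$
and write its points as $(x,y)$, with $x\in[B]$ and $y\in[BH]^r$.

\begin{lemma}\label{le:lines}
Let $T=T(r,B,H)$, let $w\in[-H,H]^r$, and let $A\subseteq T$ satisfy
$|A|>3^r|T|/B$. Then $A$ contains points $(x,y)$ and $(x',y')$ with
$x\ne x'$ and
$$|(y_i-y_i')-(x-x')w_i|<1\qquad\text{for }i=1,\ldots,r.$$
In particular, if $w\in\ints^r$ then $y-y'=(x-x')w$.
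\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:lines}]
Map $(x,y)$ to the vector with coordinates $y_i-\lfloor xw_i\rfloor$.
These are integers between $1-BH$ and $2BH$, so there are at most
$(3BH)^r=3^r|T|/B$ images. Two distinct points of $A$ have the same
image. They satisfy the stated inequalities, and $x=x'$ would force
$y=y'$.
\end{proof}

The second lemma says that if every dense set of points contains a
certificate for every edge, then a bounded number of points per vertex
is enough.

\begin{lemma}\label{le:random}
For all $0<\eta\le1$ and $\delta>0$ there is a constant $K$ such that
the following holds for all sufficiently large $n$. Let $G$ be a graph
on $[n]$, and let $T$ be a nonempty set with $|T|\le n^\eta$. For each
edge $uv$ with $u<v$, let $C_{uv}\subseteq T\times T$ be a set that
meets $A\times A$ whenever $A\subseteq T$ and $|A|\ge n^{-\delta}|T|$.

Then there are maps $\tau_1,\ldots,\tau_K:[n]\to T$ with the following
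property. If $G'$ consists of the edges $uv$ of $G$ such that
$(\tau_l(u),\tau_l(v))\in C_{uv}$ for some $l$, then
$$\alpha(G'[U])\le n^{5\eta}\alpha(G[U])\qquad\text{for every }
U\subseteq[n].$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:random}]
Put $h=\lceil2/\delta\rceil$, $\rho=n^{-\eta/h}$ and
$K=\lceil4h/\eta\rceil$. Fix $Y\subseteq[n]$, write
$\alpha=\alpha(G[Y])$, and suppose that
\begin{equation}\label{eq:large}
|Y|>n^{5\eta}\alpha.
\end{equation}
Let $\Gamma$ be the graph on $Y\times T$ in which $(u,\xi)$ and
$(v,\xi')$, with $u<v$, are adjacent if $uv$ is an edge of $G$ and
$(\xi,\xi')\in C_{uv}$. We will show that a uniformly random map
$\tau:[n]\to T$ satisfies
\begin{equation}\label{eq:prob}
\Pr\bigl[\{(v,\tau(v))\mid v\in Y\}\text{ is independent in }
\Gamma\bigr]\le n^{-\eta|Y|/(2h)}.
\end{equation}
This implies the lemma. Indeed, choose $\tau_1,\ldots,\tau_K$
independently at random. Then $Y$ is independent in $G'$ with
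probability at most $n^{-2|Y|}$. Since $\sum_{m\ge1}n^mn^{-2m}<1$, for
some choice of the maps no set satisfying~(\ref{eq:large}) is
independent in $G'$. Every independent set $Y\subseteq U$ of $G'$ then
has size at most $n^{5\eta}\alpha(G[Y])\le n^{5\eta}\alpha(G[U])$.

\smallskip

\noindent\emph{Many heavy fibers give a vertex of large degree.} For
$\Omega\subseteq Y\times T$ and $v\in Y$, let
$\Omega_v=\{\xi\mid(v,\xi)\in\Omega\}$. Call $v$ \emph{heavy} if
$|\Omega_v|\ge\rho|T|$, and let $\Omega^*$ be the set of all
$(v,\xi)\in\Omega$ with $v$ heavy. Put
$$m_0=4n^\eta\alpha,\qquad\beta=\frac1{2n^{4\eta}\alpha}.$$
We claim that if there are $m\ge m_0$ heavy vertices, then
$\Gamma[\Omega^*]$ has a vertex of degree at least $\beta|\Omega^*|$.

Choose $h$ elements of $T$ uniformly and independently, and let $W$ be
the set of heavy $v$ such that $\Omega_v$ contains all of them. Then
$\mu=\mathbb E|W|\ge\rho^hm=n^{-\eta}m\ge4\alpha$. By Tur\'an's theorem,
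$G[W]$ has at least $|W|^2/(2\alpha)-|W|/2$ edges. By convexity, its
expected number of edges is at least
$$\frac{\mu^2}{2\alpha}-\frac\mu2\ge\frac{3\mu^2}{8\alpha}.$$
A pair $u,v$ with $|\Omega_u\cap\Omega_v|<n^{-\delta}|T|$ lies in $W$
with probability at most $n^{-\delta h}\le n^{-2}$. So the expected
number of such pairs in $W$ is less than $1$, and
$1\le\mu^2/(8\alpha)$. It follows that at least $\mu^2/(4\alpha)$ edges
$uv$ of $G$ join heavy vertices with $|\Omega_u\cap\Omega_v|\ge
n^{-\delta}|T|$. Each of them lifts to an edge of $\Gamma[\Omega^*]$, by
the hypothesis on $C_{uv}$ applied to $A=\Omega_u\cap\Omega_v$. Since
$|\Omega^*|\le mn^\eta$, we have $\mu\ge n^{-2\eta}|\Omega^*|$. Thus
$\Gamma[\Omega^*]$ has at least $\beta|\Omega^*|^2/2$ edges, which proves
the claim.

\smallskip

\noindent\emph{Covering the independent sets of $\Gamma$.} Let $I$ be an
independent set of $\Gamma$. Start with $\Omega=Y\times T$ and
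$F=\emptyset$, and repeat the following step as long as there are at
least $m_0$ heavy vertices. Take a vertex $\omega$ of maximum degree in
$\Gamma[\Omega^*]$, breaking ties by a fixed order. If $\omega\notin I$,
delete it from $\Omega$. If $\omega\in I$, add it to $F$, and delete it
and all its neighbors from $\Omega$.

Throughout the process $I\subseteq F\cup\Omega$, and $\Omega^*$ never
grows. Initially $|\Omega^*|\le n^2$, and by the claim each addition to
$F$ multiplies $|\Omega^*|$ by at most $1-\beta$. So at the end
$$|F|\le1+\frac{2\ln n}\beta\le f:=5n^{4\eta}\alpha\ln n.$$
The final set $\Omega$ is determined by $F$, because running the process
with $F$ in place of $I$ produces the same steps. There are at most
$(n^2+1)^f\le n^{3f}$ possible sets $F$.

Fix one such $F$, with its final set $\Omega$. All but at most $f+m_0$
vertices $v\in Y$ are not heavy and do not occur in $F$. For each of
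them, independently, $(v,\tau(v))\in F\cup\Omega$ with probability less
than $\rho$. The probability in~(\ref{eq:prob}) is therefore at most
$$n^{3f}\rho^{|Y|-f-m_0}.$$
By~(\ref{eq:large}), $f+m_0\le6|Y|n^{-\eta}\ln n$. As
$\rho=n^{-\eta/h}$, this gives~(\ref{eq:prob}) once $n$ is large in
terms of $\eta$ and $\delta$.
\end{proof}

We now prove the theorem, by applying the two lemmas twice. We may
assume that $\eps\le1$. Put $\eta=\eps/10$. Throughout, $n$ is large in
terms of $t$ and $\eps$, and ``bounded'' means bounded in terms of $t$
and $\eps$.

\paragraph{Step 1: From congruences to inequalities.}
Let $D=\binom{2t}t$, and let $M_1,\ldots,M_D$ be the monomials of degree
at most $t$ in $t$ variables. Write the polynomials defining $G$ as
$$f_i(z,z')=\sum_{m=1}^D\varphi_{im}(z)M_m(z').$$
Put $\gamma=\eta/(2t+2)$, $B=\lceil n^\gamma\rceil$ and $J=\lceil
t/\gamma\rceil$, so that $B<p\le B^J$. We identify $\F_p$ with
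$\{0,\ldots,p-1\}$. For each vertex $v$ and $0\le j<J$, let $b_{mj}(v)$
be the $j$th digit of $M_m(z_v)$ in base $B$, and let $a_{imj}(v)$ be
the residue of $B^j\varphi_{im}(z_v)$ modulo $p$. The integers
$$\sigma_i(u,v)=\sum_{m,j}a_{imj}(u)\,b_{mj}(v)$$
satisfy
\begin{equation}\label{eq:sigma}
\sigma_i(u,v)\equiv f_i(z_u,z_v)\pmod p,\qquad
0\le\frac{\sigma_i(u,v)}p\le H:=DJB.
\end{equation}

Let $T=T(t,B,H)$. Then $|T|=(DJ)^tB^{2t+1}\le n^\eta$. Given any
vertices $u<v$ and points $(x,y),(x',y')\in T$, consider the integers
$$q_i=(x-x')\,\sigma_i(u,v)-p\,(y_i-y_i'),\qquad i=1,\ldots,t.$$
Let $C_{uv}$ be the set of pairs of points for which $x\ne x'$ and
$|q_i|<p$ for all $i$. For every such pair,
\begin{equation}\label{eq:cert}
f_i(z_u,z_v)=0\ \text{ in }\F_p\quad\Longleftrightarrow\quad q_i=0.
\end{equation}
Indeed, if $p$ divides $\sigma_i(u,v)$ then it divides $q_i$, so
$q_i=0$. Conversely, if $q_i=0$ then $p$ divides $(x-x')\sigma_i(u,v)$,
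and $0<|x-x'|<p$, so $p$ divides $\sigma_i(u,v)$.

Put $\delta=\gamma/2$, so that $n^{-\delta}>3^t/B$. By
Lemma~\ref{le:lines} with $w_i=\sigma_i(u,v)/p$, the sets $C_{uv}$
satisfy the hypothesis of Lemma~\ref{le:random}. That lemma gives maps
$\tau_1,\ldots,\tau_K$ and a spanning subgraph $G_1$ of $G$ with
\begin{equation}\label{eq:g1}
\alpha(G_1[U])\le n^{5\eta}\alpha(G[U])\qquad\text{for every }U.
\end{equation}

Represent the vertex $v$ by the integer point whose coordinates are $v$
itself, the numbers $a_{imj}(v)$ and $b_{mj}(v)$, and the coordinates of
$\tau_1(v),\ldots,\tau_K(v)$. By~(\ref{eq:cert}), vertices $u<v$ are
adjacent in $G_1$ exactly when, for some $l$, the pair
$(\tau_l(u),\tau_l(v))$ lies in $C_{uv}$ and its set $\{i\mid q_i=0\}$
is one of those that give an edge of $G$. This is decided by the signs
of $v-u$ and, for each $l$, of $x-x'$, $q_i$ and $q_i\pm p$. These are
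polynomials of degree at most three in the coordinates. We also include
the same polynomials with $u$ and $v$ exchanged.

Hence $G_1$ is semi-algebraic of some bounded complexity $c\ge t$. All
its coordinates and coefficients are integers of absolute value at most
$n^c$.

\paragraph{Step 2: From inequalities to lines on quadrics.}
We use only the last two sentences, and choose the notation afresh. Let
$f_1,\ldots,f_c$ be the integer polynomials defining $G_1$, and identify
the vertices with their points in $\ints^c$. Put
$$D=\binom{2c}c,\quad\gamma=\frac\eta{12c+2},\quad B=\lceil
n^\gamma\rceil,\quad J=\Bigl\lceil\frac{c^2+c+1}\gamma\Bigr\rceil,\quad
L=DJB^2.$$

The values $f_i(u,v)$ may be large, so we first reduce their signs to
signs of small integers. As before, write
$f_i(u,v)=\sum_{m=1}^D\varphi_{im}(u)M_m(v)$. The integers
$\varphi_{im}(u)$ and $M_m(v)$ have absolute value at most
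$Dn^{c^2+c}<B^J$. Expand each of them in base $B$, with $J$ signed
digits of absolute value less than $B$. Multiplying out, we get
$$f_i(u,v)=\sum_{j=0}^{2J}B^je_{ij}(u,v),\qquad|e_{ij}(u,v)|\le L,$$
where $e_{ij}$ is a bilinear form in the digits belonging to $u$ and
those belonging to $v$. Let $E_{ij}=\sum_{j'\ge j}B^{j'-j}e_{ij'}$, so
that $E_{i0}=f_i$ and $E_{i,2J+1}=0$. For $\kappa\in\{-1,1\}$, define
$$g_{i0\kappa}=\kappa f_i-1,\qquad g_{ij\kappa}=\kappa
E_{ij}-L\quad(1\le j\le2J).$$
At every pair of vertices, these polynomials have two properties:
\begin{enumerate}
\item[(a)] if $g_{ij\kappa}\ge0$ for some $j$, then $\kappa f_i>0$;
\item[(b)] if $\kappa f_i>0$, then $0\le g_{ij\kappa}\le B^4$ for some
$j$.
\end{enumerate}
Property (a) is clear for $j=0$. For $j\ge1$ it follows from
\begin{equation}\label{eq:tail}
|f_i-B^jE_{ij}|\le L(1+B+\cdots+B^{j-1})<LB^j.
\end{equation}
For (b), let $j$ be the largest positive index with $|E_{ij}|\ge L$, or
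let $j=0$ if there is none. If $j\ge1$, then $E_{ij}$ has the sign of
$f_i$ by~(\ref{eq:tail}), so $g_{ij\kappa}\ge0$. If $j=0$, the same
holds because $f_i$ is an integer. In both cases $|E_{i,j+1}|<L$, and so
$$g_{ij\kappa}\le|E_{ij}|=|BE_{i,j+1}+e_{ij}|\le(B+1)L\le B^4.$$

Now let $T=T(4c,B,B^2)$, so that $|T|=B^{12c+1}\le n^\eta$. Write its
points as $(x,y_1,\ldots,y_c)$, with each $y_i\in\ints^4$. Let $(u,v)$
be an ordered pair of distinct vertices. We say that two points of $T$
\emph{certify} the vector $(\kappa_1,\ldots,\kappa_c)\in\{-1,0,1\}^c$
for $(u,v)$ if $x\ne x'$, if $f_i(u,v)=0$ whenever $\kappa_i=0$, and if
for each $i$ with $\kappa_i\ne0$ there is a $j$ such that
\begin{equation}\label{eq:null}
|y_i-y_i'|^2=g_{ij\kappa_i}(u,v)\,(x-x')^2.
\end{equation}
Geometrically, (\ref{eq:null}) says that the hypersurface $S_g$
of~(\ref{eq:quadric}), with $g=g_{ij\kappa_i}(u,v)$, contains the line
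through its two points over $(x,y_i)$ and $(x',y_i')$. It forces
$g\ge0$. So by (a), only the true sign vector of
$f_1(u,v),\ldots,f_c(u,v)$ can be certified.

Let $C_{uv}$ be the set of pairs that certify the true sign vector
$(\kappa_i)$. For each $i$ with $\kappa_i\ne0$, take $j$ from (b). By
Lagrange's four-square theorem, $g_{ij\kappa_i}(u,v)=|w_i|^2$ for some
$w_i\in\ints^4$, and the entries of $w_i$ have absolute value at most
$B^2$. For the other indices put $w_i=0$. Any two distinct points of $T$
on a line with direction $(1,w_1,\ldots,w_c)$ form a pair of $C_{uv}$.
By Lemma~\ref{le:lines}, every subset of $T$ of size at least
$n^{-\gamma/2}|T|$ contains such a pair. We may therefore apply
Lemma~\ref{le:random} to $G_1$, with $\delta=\gamma/2$, and obtain a
bounded number of new maps $\tau_l$.

Let $G'$ join $u$ and $v$ if, in at least one of the two orders and for
some $l$, the points $\tau_l(u),\tau_l(v)$ certify a sign vector that
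gives an edge of $G_1$. Then $G'$ is a subgraph of $G_1$, and it
contains the graph given by Lemma~\ref{le:random}. With~(\ref{eq:g1}),
this yields
$$\alpha(G'[U])\le n^{5\eta}\alpha(G_1[U])\le n^{\eps}\alpha(G[U])
\qquad\text{for every }U,$$
which is (ii).

For (i), append to each vertex $v$ its digits and the coordinates of the
new points $\tau_l(v)$. Adjacency in $G'$ depends only on which of the
equations $x=x'$, $f_i=0$ and~(\ref{eq:null}) hold. There is a bounded
number of these equations, and they have bounded degree and integer
coefficients. Finally, append to each vertex all monomials in its
coordinates up to that degree, including the constant $1$. Each defining
polynomial then becomes a bilinear form in the coordinates of the two
vertices, and the dimension remains bounded. \qed

\section{Discussion and open questions}

Corollary~\ref{co:main} shows that no exponent smaller than $s-1$ bounds
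the off-diagonal Ramsey numbers of all semi-algebraic graphs of bounded
complexity. It does not determine the exponent for any particular
complexity, and we have made no attempt to keep the constant $t$ small.
We close with several questions.

\begin{enumerate}
\item
How fast must the dimension grow with $s$ and $1/\eps$? In particular,
what is the best exponent for triangle-free semi-algebraic graphs on
points of $\reals^2$ or $\reals^3$?
\item
Does Theorem~\ref{th:transfer} hold for large fields of small
characteristic? Step~1 relies on the fact that an equation in $\F_p$ is
a single congruence between integers.
\item
The graphs of Theorem~\ref{th:st} are Hasse diagrams, and Suk and
Tomon~\cite{ST} conjectured that Hasse diagrams have chromatic number at
most $n^{1/2-\eps}$ for some absolute $\eps>0$. By
Theorem~\ref{th:main}, the analogous statement for triangle-free
semi-algebraic graphs is false. Our graphs need not be Hasse diagrams,
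so this does not decide their conjecture.
\item
Each use of Lemma~\ref{le:random} loses a small power of $n$, and we do
not know whether some such loss is unavoidable.
\begin{question}
Fix $s\ge3$. Is there a single complexity $t$ for which
$R_t(s,k)=k^{s-1-o(1)}$? Or does every $t$ admit a constant $\delta>0$
such that $R_t(s,k)=O(k^{s-1-\delta})$?
\end{question}
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{APPRS}
N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c and M. Sharir, Crossing
patterns of semi-algebraic sets, {\it J. Combin. Theory Ser. A} 111
(2005), 310--326.

\bibitem{AR}
N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers,
{\it Combinatorica} 25 (2005), 125--141.

\bibitem{Br}
D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{BGV}
Z. Brakerski, C. Gentry and V. Vaikuntanathan, (Leveled) fully
homomorphic encryption without bootstrapping, {\it Proc. 3rd Innovations
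in Theoretical Computer Science Conf.} (2012), 309--325.

\bibitem{CFPSS}
D. Conlon, J. Fox, J. Pach, B. Sudakov and A. Suk, Ramsey-type results
for semi-algebraic relations, {\it Trans. Amer. Math. Soc.} 366 (2014),
5043--5065.

\bibitem{Er}
P. Erd\H{o}s, Graph theory and probability II, {\it Canad. J. Math.} 13
(1961), 346--352.

\bibitem{ES}
P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, {\it
Compositio Math.} 2 (1935), 463--470.

\bibitem{FPSSZ}
J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, A semi-algebraic
version of Zarankiewicz's problem, {\it J. Eur. Math. Soc.} 19 (2017),
1785--1810.

\bibitem{FS}
J. Fox and B. Sudakov, Dependent random choice, {\it Random Structures
Algorithms} 38 (2011), 68--99.

\bibitem{KW}
D. J. Kleitman and K. J. Winston, On the number of graphs without
4-cycles, {\it Discrete Math.} 41 (1982), 167--172.

\bibitem{KPR}
A. Kostochka, P. Pudl\'ak and V. R\"odl, Some constructive bounds on
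Ramsey numbers, {\it J. Combin. Theory Ser. B} 100 (2010), 439--445.

\bibitem{MV}
S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, {\it Ann. of
Math.} 199 (2024), 919--941.

\bibitem{SZ}
N. Solomon and R. Zhang, Highly incidental patterns on a quadratic
hypersurface in $\reals^4$, {\it Discrete Math.} 340 (2017), 585--590.

\bibitem{SuT}
B. Sudakov and I. Tomon, Ramsey properties of algebraic graphs and
hypergraphs, {\it Forum Math. Sigma} 10 (2022), e95.

\bibitem{ST}
A. Suk and I. Tomon, Hasse diagrams with large chromatic number, {\it
Bull. London Math. Soc.} 53 (2021), 747--758.

\bibitem{SzT}
E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete
geometry, {\it Combinatorica} 3 (1983), 381--392.

\bibitem{To1}
I. Tomon, Ramsey properties of semilinear graphs, {\it Israel J. Math.}
254 (2023), 113--139.

\bibitem{To2}
I. Tomon, Coloring lines and Delaunay graphs with respect to boxes, {\it
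Random Structures Algorithms} 64 (2024), 645--662.

\bibitem{To3}
I. Tomon, Geometric triangle-free graphs of large chromatic number,
arXiv:2610.03517.

\end{thebibliography}

\end{document}
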